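# Unimodality for all grid graphs, and Gorenstein grids in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Haase and Sam classified the rectangular grid graphs whose perfect matching polytope is Gorenstein, and deduced that the Ehrhart $h$-vector is unimodal in those cases. They asked whether unimodality holds for all rectangles, and which higher-dimensional grids are Gorenstein. We answer both questions. We prove unimodality for every simply connected polyomino stretched by a factor of 2 in one direction. For rectangles we locate a peak to within one position, and exactly when both sides are even. In dimension at least three, the only Gorenstein grid is the hypercube.

## 1. Introduction

Let $G$ be a bipartite graph with a perfect matching. Its perfect matching polytope $P(G)\subset\mathbb R^{E(G)}$ is defined by the inequalities $x_e\ge0$ and the *vertex equations* $\sum_{e\ni v}x_e=1$. The lattice points of $tP(G)$ are the *magic labellings of sum $t$*. If $L(t)$ is their number, then
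$$\sum_{t\ge0}L(t)z^t=\frac{h(z)}{(1-z)^{\dim P(G)+1}},\qquad h(z)=\sum_i h_iz^i .$$
We put $h_i=0$ for $i>\deg h$. The polytope is *Gorenstein of index $k$* if, for $t\geq 1$, the number of relative interior lattice points of $tP(G)$ is $0$ for $t<k$ and $L(t-k)$ for $t\ge k$. Equivalently, $h$ is palindromic of degree $\dim P(G)+1-k$.

### Previous results

Let $P(m,n)$ be the polytope of the $m\times n$ grid graph, with $mn$ even. Beck, Haase and Sam [4, Theorems 3 and 4] proved that $P(m,n)$ is Gorenstein exactly when $\min(m,n)\le3$ or $m=n=4$, and that $h$ is unimodal in these cases. In [4, §7] they asked about unimodality for the remaining rectangles, and about the Gorenstein property for higher-dimensional grids. Tagami [13] completed their classification for two-dimensional torus graphs. To my knowledge, both questions have remained open.

These polytopes have the integer decomposition property (IDP). The following is known for general IDP polytopes of dimension $d$.

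* The tail $h_{\lfloor (d+1)/2\rfloor},\dots,h_d$ is nonincreasing. See Athanasiadis [3] for polytopes with a regular unimodular triangulation, and Adiprasito–Papadakis–Petrotou [1] in general.
* Unimodality holds in the Gorenstein case [6, 2, 1]. Hibi and Miyashita [9] recently extended this to nearly Gorenstein Ehrhart rings and some related classes.
* Unimodality fails in general, even for smooth polytopes with regular unimodular flag triangulations (Ferroni [7]).

### New results

A *region* is a finite union $R$ of rectangles $[a,a+1]\times[2b,2b+2]$, with $a,b\in\mathbb Z$, that is homeomorphic to a closed disc. It is a *block region* if it is a union of *blocks* $[2a,2a+2]\times[2b,2b+2]$. The graph $G(R)$ has the unit cells of $R$ as vertices, two being adjacent if they share a side. Write $P(R)=P(G(R))$. For $m$ even, $P(m,n)=P([0,n]\times[0,m])$.

**Theorem 1.** *Let $R$ be a region with $d$ interior lattice points. Then $P(R)$ has dimension $d$, and its $h$-vector is unimodal. More precisely, let $0\le i<j$.*

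* **(a)** *We have $h_i\le h_j$ if $i+j\le d-4$, and $h_i\ge h_j$ if $i+j\ge d-1$.*
* **(b)** *If $R$ is a rectangle or a block region, then $h_i\ge h_j$ whenever $i+j\ge d-2$.*
* **(c)** *If $R$ is a block region, then $h_i\le h_j$ whenever $i+j\le d-3$.*

Unimodality follows from (a). Only one of $d-3$ and $d-2$ is odd, so at most one consecutive pair $(i,i+1)$ is left undecided. For block regions, (b) and (c) compare every pair of coefficients.

**Corollary 2.** *The $h$-vector of $P(m,n)$ is unimodal for all $m,n$ with $mn$ even. If $d=(m-1)(n-1)\ge3$, then*
$$h_0\le\dots\le h_{\lfloor (d-3)/2\rfloor},\qquad h_{\lceil (d-3)/2\rceil}\ge\dots\ge h_d .$$
*If moreover $m$ and $n$ are both even, then*
$$h_0\le h_{d-3}\le h_1\le h_{d-4}\le h_2\le\dots\le h_{(d-3)/2}.$$

The constants in (a) and (b) are best possible:

* The $3\times4$ rectangle has $d=6$ and $h=1+4z+z^2$.
* The region $\bigcup_{a=0}^2[a,a+2]\times[2a,2a+2]$ gives a cube, with $d=3$ and $h=1+4z+z^2$.
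* The $2\times5$ rectangle has $d=4$ and $h=1+3z+z^2$.

We also extend the Gorenstein classification in two directions.

**Theorem 3.** *Let $G=G_1\square\cdots\square G_k$ be a Cartesian product of $k\ge3$ connected bipartite graphs, each with at least two vertices. Suppose $G_1$ has a perfect matching. Then $P(G)$ is Gorenstein if and only if every $G_i$ is regular.*

*In particular, an $m_1\times\dots\times m_k$ grid with $k\ge3$, all $m_i\ge2$ and $\prod m_i$ even has a Gorenstein polytope if and only if all $m_i=2$.*

**Theorem 4.** *Let $R$ be a block region that is not a single row or column of blocks. Then $P(R)$ is Gorenstein if and only if, whenever a side of a block lies in $\partial R$, the opposite side meets $\partial R$ but is not contained in it. The index is then $4$.*

Thus the sporadic $4\times4$ case of [4] belongs to an infinite family, which includes all Aztec diamonds dilated by 2.

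The main new ingredient is a positive formula for $h(z)$ (Proposition 8), which gives the rising inequalities. It combines a cyclic variant of Thurston's height function [14] with a decomposition into runs, an idea taken from Brändén's work on sign-graded posets [5]. The falling inequalities apply a method of Athanasiadis [3] to explicit labellings.

## 2. Cones of polynomials

For $s\in\mathbb Z$, let $U_s$ be the cone of nonnegative combinations of the Laurent polynomials
$$z^i+z^{i+1}+\dots+z^{s-i}\qquad(i\in\mathbb Z,\ 2i\le s).$$
Its elements are the Laurent polynomials whose coefficients are nonnegative, unimodal, and symmetric about $s/2$. Put $C_s=\sum_{r\ge s}U_r$. A product of two generators is symmetric and unimodal, so
$$C_rC_s\subseteq C_{r+s}.$$
Note also that $z^k\in U_{2k}$.

Splitting a generator of $U_r$ after the term $z^{s-i}$, when $2i\le s$, shows that
$$C_s=U_s+\operatorname{cone}\{z^i:2i>s\}.\tag{1}$$
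Consequently,
$$p\in C_s,\quad i<j,\quad i+j\le s\quad\Longrightarrow\quad p_i\le p_j.\tag{2}$$
Indeed, the inequality holds in $U_s$, and the second summand in (1) does not contribute to $p_i$.

For a polynomial $f(k)$ of degree $n$, put
$$W(f)=(1-z)^{n+1}\sum_{k\ge0}f(k)z^k.$$
This is a polynomial of degree at most $n$.

**Lemma 5.** *If $f$ has degree $n$ and $W(f)\in C_{n-1}$, then $W((k+1)f)\in C_n$.*

*Proof.* Differentiating $zW(f)/(1-z)^{n+1}$ shows that $W((k+1)f)$ is the image of $W(f)$ under the linear map
$$z^i\mapsto(i+1)z^i+(n-i)z^{i+1}.$$
Decompose $W(f)$ as in (1). By nonnegativity, only exponents in $[0,n]$ occur. A generator $z^i+\dots+z^{n-1-i}$ maps to
$$(i+1)z^i+(n+2)(z^{i+1}+\dots+z^{n-1-i})+(i+1)z^{n-i}\in U_n .$$
A monomial $z^i$ with $n/2\le i\le n$ maps to a nonnegative combination of $z^i$ and $z^{i+1}$, both of which lie in $C_n$. ∎

For $a,b\ge0$ define $A_{a,b}=W((k+1)^ak^b)$, with $0^0=1$.

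**Lemma 6.** *For $a,b,c\ge0$:*

1. $A_{a,b}\in C_{a+b-1}$ *and* $A_{0,b}\in C_b$;
2. $\sum_{j=0}^a\binom aj A_{j,b}\,A_{0,c+a-j}\in C_{a+b+c}$.

*Proof.* We have $A_{0,0}=1\in C_0\subset C_{-1}$, so Lemma 5 gives $A_{b,0}\in C_{b-1}$. For $b\ge1$ we have $A_{0,b}=zA_{b,0}\in C_{b+1}$. Thus $A_{0,b}\in C_b\subset C_{b-1}$ for all $b$. Applying Lemma 5 another $a$ times proves part 1.

Next let $f(K)=\sum_{k+l=K}k^bl^c$, summed over $k,l\geq 0$. Its generating function is $A_{0,b}A_{0,c}/(1-z)^{b+c+2}$. Hence $f$ is a polynomial of degree $b+c+1$ with $W(f)\in C_{b+c}$. Lemma 5 gives $W((K+1)^af)\in C_{a+b+c}$. Expanding $(K+1)^a=((k+1)+l)^a$ identifies this polynomial with the sum in part 2. ∎

## 3. The rising inequalities

### 3.1 Cyclic heights

Call the lattice points of $R$ *sites*. A site $(a,b)$ is *even* or *odd* according to the parity of $a+b$. Orient the sides of the cells, and call them *arcs*: vertical arcs go from even to odd sites, and horizontal arcs from odd to even sites. Each cell is then bounded by a directed 4-cycle. The arcs not contained in $\partial R$ correspond to the edges of $G(R)$ that cross them.

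Define $\beta(a,b)$ by the following table.

| | $a$ even | $a$ odd |
|---|---|---|
| $b$ even | $0$ | $-1$ |
| $b$ odd | $1$ | $-2$ |

The value $\beta(v)$ has the parity of $v$. It increases by 1 along every arc, except along horizontal arcs at odd height, where it decreases by 3. By the definition of a region, these exceptional arcs are never contained in $\partial R$.

Fix $t\ge0$ and put $N=2t+4$. Given a function $u$ on the sites, call an arc $v\to w$ a *drop* if $u(w)<u(v)$.

**Lemma 7.** *The magic labellings of $G(R)$ of sum $t$ are in bijection with the maps $u$ from the sites to $\{0,\dots,N-1\}$ such that:*

* (i) *$u(v)$ has the parity of $v$;*
* (ii) *$u\equiv\beta\pmod N$ on $\partial R$;*
* (iii) *every cell has exactly one drop.*

*Proof.* Extend a magic labelling $x$ by zero to the boundary arcs. The numbers $2x_e+1$ sum to $N$ around every cell. Since $R$ is simply connected, there is a function $u$ with values modulo $N$ such that
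$$u(w)-u(v)\equiv2x_e+1\pmod N\quad\text{for each arc }e=(v\to w).$$
It is unique once we require $u\equiv\beta$ at one fixed boundary site. Then (i) holds because $N$ is even, and (ii) holds because $\partial R$ is connected.

Take representatives in $[0,N-1]$. Since $0<2x_e+1<N$, we have
$$2x_e+1=u(w)-u(v)+N\cdot[e\text{ is a drop}].\tag{3}$$
Summing around a cell gives (iii).

Conversely, if $u$ satisfies (i)–(iii), then (3) defines nonnegative integers $x_e$. They vanish on the boundary arcs and sum to $t$ around each cell. ∎

The vertical tiling shows that $P(R)$ is nonempty. If $d=0$, Lemma 7 shows that it is a point, and Theorem 1 is trivial. From now on let $d\ge1$. Translating $R$ by $(1,0)$ if necessary, we may assume that some interior site is odd. A block region with at least two blocks needs no translation, since the midpoint of a side shared by two blocks is an odd interior site.

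Let $D_0$ be the set of interior sites adjacent to a boundary site with $\beta=1$. Let $D_1$ be the set of interior sites adjacent to a boundary site with $\beta=-2$. Sites in $D_0$ are even, and sites in $D_1$ are odd. Moreover,
$$D_0\cup D_1\ne\varnothing.\tag{4}$$
To see this, note that if $(a,2b)$ is interior then so is $(a,2b+1)$. So some interior site has odd height. Walking left from it, the last site before we reach the boundary lies in $D_0\cup D_1$.

Every $u$ as in Lemma 7 satisfies
$$u\ne0\text{ on }D_0,\qquad u\ne N-1\text{ on }D_1.\tag{D}$$
Indeed, a boundary site $w$ at odd height is the midpoint of a vertical boundary segment of length 2. Let $w'$ be an endpoint of that segment, and let $v$ be an interior neighbour of $w$. Consider the cell containing $v,w,w'$.

* If $\beta(w)=1$, then $u(w')=0$, so the arc entering $w'$ is a drop. Hence $w\to v$ is not a drop, and $u(v)>1$.
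* If $\beta(w)=-2$, then $u(w')=N-1$, so the arc leaving $w'$ is a drop. Hence $v\to w$ is not a drop, and $u(v)<N-2$.

Finally, suppose only that $u$ satisfies (i), (ii) and (D). Checking the four values of $\beta$ shows that, for a boundary site $w$ adjacent to an interior site $v$,
$$u(w)<u(v)\iff\beta(w)\ge0.\tag{5}$$

### 3.2 A positive formula

A *pattern* is a sequence $\pi=(B_0,B_1,\dots,B_{2r})$, with $r\ge1$, of disjoint sets called *runs*, such that:

* their union is the set of interior sites;
* the sites in $B_i$ have the parity of $i$;
* $B_1,\dots,B_{2r-1}$ are nonempty.

A function $u$ *has pattern* $\pi$ if $u(v)<u(w)$ whenever $v$ lies in an earlier run than $w$. Every $u$ satisfying (i) has exactly one pattern. It is found by sorting the interior sites by value and cutting wherever the parity changes.

For $u$ satisfying (i), (ii) and (D), the pattern determines the drops, by rules that do not depend on $t$:

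* for an arc between interior sites, use the order of the runs;
* for an arc between an interior site and a boundary site, use (5);
* for an arc between boundary sites, use $0<1<N-2<N-1$.

Call $\pi$ *admissible* if these rules give exactly one drop in each cell. Then
$$L(t)=\sum_{\pi\text{ admissible}}L_\pi(t),$$
where $L_\pi(t)$ counts the maps $u$ to $\{0,\dots,N-1\}$ with pattern $\pi$ that satisfy (i), (ii) and (D).

Given $\pi$, *mark* the following sites:

* those of $B_0\cap D_0$;
* all those of $B_{2r}$;
* those of $B_{2r-1}\cap D_1$, provided $B_{2r}=\varnothing$.

Let $a_i$ and $b_i$ be the numbers of unmarked and marked sites in $B_i$.

**Proposition 8.** *We have $\dim P(R)=d$ and*
$$h(z)=\sum_{\pi\text{ admissible}}z^{r-2}\prod_{i=0}^{2r}A_{a_i,b_i}(z).\tag{6}$$

*Proof.* Fix $\pi$, and let $B_\ell$ be its last nonempty run, so that $\ell\in\{2r-1,2r\}$. Put $K=t+2-r$, and write $u(v)=2g(v)+i$ for $v\in B_i$. The conditions defining $L_\pi(t)$ become the following conditions on the integer-valued function $g$:

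* $0\le g\le K$;
* $g(v)\le g(w)$ whenever $v$ lies in an earlier run than $w$;
* $g\neq0$ on the marked sites of $B_0$, and $g\ne K$ on the marked sites of $B_\ell$.

For the lower end, note that $u$ can take the value $0$ at an interior site only in $B_0$. For the upper end, there are two cases. If $\ell=2r$, then $u\le N-1$ says that $g\le K-1$ on $B_{2r}$, and no interior site has value $N-1$. If $\ell=2r-1$, it says that $g\le K$, and the interior sites with value $N-1$ are those of $B_{2r-1}$ with $g=K$.

Let $c(K)$ be the number of such $g$. Put $M_{-1}=0$ and $M_\ell=K$. For $0\le i<\ell$, put
$$M_i=\max\bigl(\{0\}\cup g(B_0\cup\dots\cup B_i)\bigr).$$
The gaps $k_i=M_i-M_{i-1}$ are nonnegative and sum to $K$.

Let $f_i(k)=(k+1)^{a_i}k^{b_i}$ for $k\ge0$, and set $f_i(-1)=0$. Once the gaps are fixed, the restrictions of $g$ to the runs can be chosen independently. For $i<\ell$ there are $f_i(k_i)-f_i(k_i-1)$ choices on $B_i$, because the maximum is prescribed. On $B_\ell$ there are $f_\ell(k_\ell)$ choices. Therefore
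$$\sum_{K\ge0}c(K)z^K=(1-z)^\ell\prod_{i=0}^\ell\frac{A_{a_i,b_i}}{(1-z)^{|B_i|+1}}=\frac{\prod_{i=0}^{2r}A_{a_i,b_i}}{(1-z)^{d+1}}.$$

Multiplying by $z^{r-2}$ gives $\sum_{t\ge0}L_\pi(t)z^t$, provided that $c(0)=0$ when $r=1$. In that case either $B_2\neq\varnothing$, or all of $D_0\cup D_1$ is marked. By (4) some site is marked, so indeed $c(0)=0$.

Thus $\sum_t L(t)z^t$ is the right side of (6) divided by $(1-z)^{d+1}$. That numerator is nonzero and has nonnegative coefficients. So the pole at $z=1$ has order $d+1$, which proves both claims. ∎

For example, $[0,3]\times[0,4]$ has three admissible patterns, with run sizes $(1,2,2,1,0)$ once and $(1,1,1,1,1,1,0)$ twice. They give $h=(1+z)^2+2z$, in agreement with [4].

### 3.3 Proof of the first half of Theorem 1(a)

By Lemma 6(1), the factor of index $i<2r$ in (6) lies in $C_{|B_i|-1}$. The last factor lies in $C_{|B_{2r}|}$, since all its sites are marked. So every summand lies in $C_s$ with
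$$s=(2r-4)+d-2r=d-4.$$
Now apply (2). ∎

### 3.4 Proof of Theorem 1(c)

A single block has $d=1$ and $h=1$, so assume there are at least two blocks. The sites with $\beta=-2$ are the block centres. They are all interior, so $D_1=\varnothing$.

Call an even interior site *free* if its four neighbours are interior. An even interior site is a block centre or a block corner, and interior block corners are free. No free site lies in $D_0$.

Group the admissible patterns by their middle runs $(B_1,\dots,B_{2r-1})$. Fix a nonempty group and put $Z=B_0\cup B_{2r}$. Moving a site $v\in Z$ between $B_0$ and $B_{2r}$ reverses the drop status of the arcs joining $v$ to interior sites, and changes no other arc.

*Free sites of $Z$ can be placed arbitrarily.* If $v$ is free, then in each cell at $v$ exactly one of the two arcs at $v$ is a drop, both before and after the move.

*The placement of each other site of $Z$ is forced.* Such a site $v$ is the centre of a block that has a side in $\partial R$. The block also has a side not in $\partial R$, so it has two adjacent sides of different kinds. Consider the cell between them. Exactly one of its two arcs at $v$ joins $v$ to an interior site, so moving $v$ changes its number of drops. The other even site of this cell is a block corner, which is free or on the boundary. So no other move changes that number, and only one placement of $v$ is admissible.

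*A non-free site $v\in B_0$ lies in $D_0$.* Suppose not. Then both horizontal neighbours of $v$, which have $\beta=1$, are interior. So some vertical neighbour $w$ is on the boundary. A cell containing the arc $v\to w$ has the form $v'\to v\to w\to w'\to v'$, where $w,w'$ are boundary sites with values $N-1$ and $0$. Both $v'\to v$ and $w\to w'$ are drops, a contradiction.

Suppose $Z$ has $a$ free sites, $b$ sites forced into $B_0$, and $c$ sites forced into $B_{2r}$. The group contributes to (6) the polynomial
$$z^{r-2}\prod_{i=1}^{2r-1}A_{|B_i|,0}\cdot\sum_{j=0}^a\binom ajA_{j,b}A_{0,c+a-j}.$$
By Lemma 6, this lies in $C_s$ with
$$s=(2r-4)+\bigl(d-|Z|-(2r-1)\bigr)+|Z|=d-3.$$
Again apply (2). ∎

## 4. The falling inequalities

We use two standard results.

* A $0/1$ polytope defined by integral linear equations and the inequalities $0\le x_e\le1$ is *compressed*: all its pulling triangulations are unimodular [10]. Its Ehrhart $h$-polynomial is the $h$-polynomial of any such triangulation [11].
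* The real face ring of the boundary of a simplicial $D$-polytope has a linear system of parameters whose quotient $A$ has the hard Lefschetz property [12]. That is, for some $\omega\in A_1$, the maps $\omega^{D-2i}:A_i\to A_{D-i}$ are bijective for $0\le i\le D/2$.

The next lemma is the argument of Athanasiadis [3], in the form we need.

**Lemma 9.** *Let $G$ be bipartite with $d=\dim P(G)\ge1$, and let $y$ be a magic labelling of sum $q\ge1$. Suppose that the vertex equations and the inequalities $x_e\ge0$ with $y_e\le1$ already define $P(G)$. Then $h_i\ge h_j$ whenever $0\le i<j$ and $i+j\ge d+1-q$.*

*Proof.* By König's theorem, $y=v_1+\dots+v_q$, where the $v_i$ are perfect matchings. Every facet is given by $x_e=0$ for some $e$ with $y_e\le1$. So every facet contains $v_i$ for all but at most one index $i$. In particular the $v_i$ are distinct, since no vertex lies in all facets.

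Let $T$ be the pulling triangulation for a vertex order beginning with $v_1,\dots,v_q$. A maximal simplex of $T$ consists of the first vertices of the faces in a chain $P(G)=F_0\supset\dots\supset F_d$, where $F_k$ is a facet of $F_{k-1}$ missing the first vertex of $F_{k-1}$. Each $F_k$ is the intersection of $F_{k-1}$ with a facet of $P(G)$. It follows by induction that, for $k\le q$, the face $F_{k-1}$ contains $v_k,\dots,v_q$ and none of $v_1,\dots,v_{k-1}$.

Hence $T=\sigma*\Delta$, where $\sigma=\{v_1,\dots,v_q\}$ and $\Delta$ is its link. So $h$ is the $h$-polynomial of $\Delta$. Put $D=d+1-q$. If $D=0$, then $h=1$ and we are done. Otherwise $\Delta$, being a link in a triangulated ball, is Cohen–Macaulay of dimension $D-1$.

Pulling triangulations are regular. Lift $T$, add a vertex high above, and perturb the vertices slightly. This embeds $T$ in the boundary of a simplicial $(d+1)$-polytope. Taking links of $\sigma$ embeds $\Delta$ in the boundary of a simplicial $D$-polytope.

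Let $A$ and $\omega$ be as above for that polytope. Reducing the face ring of $\Delta$ by the same $D$ linear forms gives a quotient $\bar A$ of $A$. Since $\Delta$ is Cohen–Macaulay, $\dim\bar A_i=h_i$.

If $j>D$, then $h_j=0$. If $i<j\le D$ and $i+j\ge D$, the bijection $A_{D-j}\to A_j$ factors through $\omega^{j-i}:A_i\to A_j$. This map is therefore onto, and so is $\bar A_i\to\bar A_j$. ∎

### Proof of the second half of Theorem 1(a)

Define $\varphi=\beta$ on boundary sites, $\varphi=0$ on even interior sites, and $\varphi=-1$ on odd interior sites. For an arc $e=(v\to w)$, put
$$y_e=\tfrac12\bigl(1-\varphi(w)+\varphi(v)\bigr).$$
This vanishes on boundary arcs and sums to 2 around each cell. If $e$ has an interior endpoint, then $\varphi(w)-\varphi(v)=\pm1$, so $y_e\in\{0,1\}$. If both endpoints are on the boundary, then $y_e\in\{0,2\}$. Thus $y$ is a magic labelling of sum 2.

An arc with $y_e=2$ cuts the disc $R$ in two, so the corresponding edge is a bridge of $G(R)$. Add the vertex equations on one side of the bridge, with signs given by the bipartition. This shows that these equations determine $x_e$. Since $y/2$ satisfies them, they force $x_e=1$.

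So the inequality $x_e\ge0$ is not needed when $y_e=2$, and Lemma 9 applies with $q=2$. ∎

### Proof of Theorem 1(b) for rectangles

Suppose $\min(m,n)\le3$. By [4, Theorems 3 and 4], either $h=1$, or $h$ is unimodal and palindromic of degree $d-2$ or $d-4$. The claim follows.

Now let $m,n\ge4$ with $m$ even. Write $(i,j)$ for the cell in column $i\in[1,n]$ and row $j\in[1,m]$. Label the edges of the grid graph as follows.

* The four horizontal edges at corner cells get 2. All other horizontal edges get 1.
* The vertical edge $(i,j)(i,j+1)$ gets 1 in three cases: $i\in\{1,n\}$; or $i\in\{2,n-1\}$ and $j$ is even; or $3\le i\le n-2$ and $j$ is odd. Otherwise it gets 0.

This is a magic labelling of sum 3. The vertex equations at $(1,1)$ and $(1,2)$ give
$$x_{(1,1)(2,1)}=x_{(1,2)(2,2)}+x_{(1,2)(1,3)},$$
and both edges on the right have label 1. The other corners are symmetric. So Lemma 9 applies with $q=3$. ∎

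### Proof of Theorem 1(b) for block regions

Assume there are at least two blocks. Each block contains four *inner* edges of $G(R)$, one running along each of its sides. Call an inner edge a *rim edge* if its side lies in $\partial R$.

Let $p$ be 2 on rim edges and 1 on all other edges. Then $p$ is a magic labelling of sum 4. Indeed, each cell touches two sides of its block. Each of these sides contributes 2, either from a rim edge, or from an inner edge together with an edge to the next block.

In each block choose a pair of parallel inner edges containing as many rim edges as possible. The chosen edges form a perfect matching $M$, and $y=p-M$ is a magic labelling of sum 3.

If $y_e=2$, then $e$ is a rim edge outside $M$, say the left edge of its block. By the choice of $M$, the top or bottom edge is also a rim edge, say the top. The right edge $e'$ is not a rim edge, since otherwise all four would be.

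Let $e''$ be the edge leaving the block from its top right cell. The vertex equations at the two top cells give $x_e=x_{e'}+x_{e''}$, and $y_{e'}=y_{e''}=1$. So Lemma 9 applies with $q=3$. ∎

This completes the proof of Theorem 1. Corollary 2 is its special case for rectangles.

## 5. The Gorenstein classifications

Call a magic labelling *positive* if all its labels are at least 1.

**Lemma 10.** *Suppose a bipartite graph $G$ has a positive magic labelling. Then $P(G)$ is Gorenstein if and only if the positive magic labellings, of all sums, have a coordinatewise least element. The index is the sum of that labelling.*

*Proof.* The relative interior lattice points of $tP(G)$ are the positive magic labellings of sum $t$. Let $p$ be a positive magic labelling of smallest sum $k$. The map $x\mapsto x+p$ injects the magic labellings of sum $t-k$ into the positive ones of sum $t$. The Gorenstein property says that this map is onto for every $t\ge k$. This holds exactly when $p$ is the least positive magic labelling. ∎

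### Proof of Theorem 3

Write $G=H\square J$, where $H=G_1\square G_2$ and $J=G_3\square\cdots\square G_k$. We first prove a matching extension property, in the spirit of Győri and Plummer [8].

For any graph $F$, the prism $F\square K_2$ consists of two layers joined by rungs. Let $\rho$ be its perfect matching by all the rungs. For an edge $vw$ of $F$, let $\rho_{vw}$ be obtained from $\rho$ by replacing the rungs at $v$ and $w$ with the two copies of $vw$.

Every edge of $H$ lies in a prism $G_1\square ab$, for some edge $ab$ of $G_2$. Use $\rho$ or some $\rho_{vw}$ there, and a perfect matching of $G_1$ in each remaining layer. This shows that every edge of $H$ lies in a perfect matching. Since $H$ has minimum degree at least 2, every edge of $H$ is also avoided by a perfect matching.

**Claim.** *For distinct edges $e,f$ of $G$, some perfect matching contains $f$ and avoids $e$.*

Choose an edge $ab$ of $J$ such that $f$ lies in the prism $H\square ab$. The layers outside this prism can be matched separately, avoiding $e$. Inside the prism there are two cases.

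* Suppose $f$ is the rung at $v$. If $e$ is the rung at $w$ of this prism, use $\rho_{ww'}$, where $w'\neq v$ is a neighbour of $w$ in $H$. Otherwise use $\rho$.
* Suppose $f$ is a copy of $vw$ in one layer. If $e$ lies in the same layer, use $\rho_{vw}$. Otherwise match the two layers separately, containing $f$ and avoiding $e$.

This proves the claim.

Now fix $e$. Add up the matchings given by the claim for all $f\ne e$, together with one perfect matching containing $e$. The result is a positive magic labelling with value 1 at $e$.

So a least positive magic labelling exists exactly when the all-ones labelling is magic, that is, when $G$ is regular. A Cartesian product is regular exactly when all its factors are. Lemma 10 finishes the proof. For grids, note that a path with at least two vertices is regular only if it has exactly two. ∎

### Proof of Theorem 4

Since $R$ is not a single row or column of blocks, some block has both a horizontal and a vertical neighbour. So $G(R)$ has a vertex of degree 4, and every positive magic labelling has sum at least 4. A least positive magic labelling must therefore equal the labelling $p$ of sum 4 from Section 4. By Lemma 10, $P(R)$ is Gorenstein exactly when every positive magic labelling is at least 2 on every rim edge.

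Let $e$ be a rim edge. Let $S$ be the opposite side of its block, and let $e'$ be the inner edge along $S$. Let $\delta$ be $-1$ on $e$ and $e'$, $+1$ on the other two inner edges of the block, and $0$ elsewhere. Adding $\delta$ preserves all vertex sums. There are three cases.

*Case 1: $S\subset\partial R$.* Then $p+\delta$ is positive and has value 1 at $e$.

*Case 2: $S\cap\partial R=\varnothing$.* All six blocks meeting $S$ belong to $R$, and they form a $4\times6$ grid. The edge $e$ lies on the outer 16-cycle of this grid, and $e'$ lies in the remaining $2\times4$ grid. Match the cycle avoiding $e$, match the $2\times4$ grid using $e'$, and match every other block internally. For the resulting perfect matching $M$, the labelling $p+M+\delta$ is positive and has value 1 at $e$.

*Case 3: $S\not\subset\partial R$, but an endpoint of $S$ lies in $\partial R$.* Consider the path that starts at the midpoint of the side along which $e$ runs, passes through the block centre to the midpoint of $S$, and ends at that endpoint. It cuts $R$ in two and crosses exactly three edges: $e$, $e'$, and an edge $e''$ leaving the block.

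On one side of the path, $e'$ and $e''$ end at the same cell, and $e$ ends at an adjacent cell. The signed sum of the vertex equations on that side gives
$$x_e-x_{e'}-x_{e''}=ct$$
for every magic labelling $x$ of sum $t$, with a constant $c$. Taking $x=p$ gives $c=0$. Hence $x_e\ge2$ whenever $x$ is positive.

Thus $P(R)$ is Gorenstein exactly when every rim edge falls under Case 3, and the index is then 4. ∎
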